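# Parameterized and Order-Preserving Suffix Trees in Deterministic Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the parameterized suffix tree and the complete order-preserving suffix tree of a length-n string over an integer alphabet in deterministic O(n) time and space. For parameterized strings over large alphabets, linear time was previously known only with randomization. For the order-preserving tree, it was not known even with randomization. We build on the parent-distance representation of Park, Amir, Landau and Park, in which deleting a prefix erases only the pointers into that prefix. We use this locality to show that small caches can replace hashing at almost all text positions.

## 1. Introduction

Two strings *parameterized-match* if a bijective renaming of parameter symbols turns one into the other; static symbols stay fixed [3]. Two equal-length strings X and Y *order-preserving-match* if X[i] ≤ X[j] ⇔ Y[i] ≤ Y[j] for all i, j. The standard index for each relation is the compacted trie of suitably encoded suffixes.

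Ordinary suffix trees over integer alphabets can be built in deterministic linear time [8]. To our knowledge, the same question has remained open for these two trees since their introduction in 1993 and 2013.

### Previous results

Write D(n) = (log log n)²/log log log n. Let σ be the alphabet size and π the number of parameter symbols.

For parameterized strings, Kosaraju [15] improved Baker's construction to O(n log σ) time. Fujisato et al. [10] build the parameterized suffix and LCP arrays in O(nπ) time. Cole and Hariharan [6] achieved randomized O(n) time using hashing. Replacing hashing by exponential search trees [2] gives deterministic O(nD(n)) time, the bound stated in 2025 by Nakashima, Radoszewski and Waleń [18]. The same two bounds hold for Cartesian suffix trees [18, 19].

Crochemore et al. [7] build an *incomplete* order-preserving suffix tree, which may lack one edge label per node, in O(n log log n) expected time or O(nD(n)) worst-case time. They build the complete tree in O(n√(log n)) time. An O(nσ) bound is given in [12].

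The best alphabet-independent bounds are as follows.

| Suffix tree | Deterministic | Randomized | This paper (deterministic) |
|---|---|---|---|
| Parameterized | O(nD(n)) | O(n) | **O(n)** |
| Order-preserving, incomplete | O(nD(n)) | O(n log log n) | **O(n)** |
| Order-preserving, complete | O(n√(log n)) | O(n√(log n)) | **O(n)** |
| Cartesian | O(nD(n)) | O(n) | **O(n)** |

A recent preprint [23] gives a superconstant lower bound for deterministic linear-space dictionaries. So one should not expect to derandomize [6] by substituting a better general-purpose dictionary.

### New results

We use the word RAM with multiplication and Ω(log n)-bit words. Symbols are integers bounded by a polynomial in n.

**Theorem 1.** The parameterized, complete order-preserving, and Cartesian suffix trees of a length-n string can each be constructed deterministically in O(n) worst-case time and O(n) words of space.

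The parameterized and Cartesian cases follow from a general result, Theorem 2. The order-preserving case also needs Section 7. Section 8 gives consequences for suffix arrays and indexing.

### Approach and credit

Park et al. [19] encode each position by its distance to an earlier "parent", much as Baker's encoding points to the previous occurrence of a symbol. Their Equation (1) obtains the code of a substring by erasing the distances that point outside it. They use this to evaluate codes in constant time.

We use the same rule quantitatively: deleting t leading symbols merges at most t+1 possible codes of the next symbol. A counting argument then shows that each deep trie node has a polylogarithmic set of children that suffices at all but O(n/log² n) text positions (Lemma 6). A cache can learn these children.

Several ingredients have precedents.

- Our scan is related to Ukkonen's algorithm [22], suffix automata [5], factor oracles [1] and path decompositions by leftmost occurrence [4].
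- Counting light edges is classical [13]. A similar count bounds irreducible LCP values [14], and centroid paths underlie recent randomized real-time indexing for exact matching [16].
- Lemma 7 is in the spirit of Schönhage's simulation of multidimensional tapes [21].
- Evaluating order-preserving codes on a sliding window comes from [7].

## 2. Preliminaries

### Codes

Fix a text T[1..n]. For 0 ≤ ℓ ≤ j ≤ n, the *window* W(j,ℓ) is the occurrence T[j−ℓ+1..j]. A *code* assigns to each nonempty window a value c(j,ℓ), a tuple of O(1) polynomially bounded integers. The *code string* of T[i..j] is

c(i,1) c(i+1,2) … c(j,j−i+1).

Two windows are *equivalent* (≈) if their code strings are equal. A *class* is an equivalence class of windows. The *parent* of a nonempty class is obtained by deleting the last symbol, and the class is a *child* of its parent. We need two properties.

**(A1)** Equivalent nonempty windows remain equivalent when their first symbols are deleted.

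This is the quasi-suffix property of [6]. It makes the suffixes of a class well-defined classes.

**(A2)** There is a constant a such that the following holds for all 0 ≤ t < ℓ. If v is a class of length ℓ−1 and z is a class of length ℓ−t, then at most (t+2)^a children of v have suffix z.

The *suffix tree* is the compacted trie of the code strings of T[i..n], for 1 ≤ i ≤ n+1, each followed by an end marker #. Leaf i represents T[i..n]. Depth always means string depth. Each node stores its depth, each edge stores its first symbol (its *label*), and children are sorted by label. We write lcp(i,i′) for the length of the longest common prefix of the code strings of T[i..n] and T[i′..n].

**Theorem 2.** If a code satisfies (A1) and (A2) and can be evaluated in O(1) time, its suffix tree can be built deterministically in O(n) time and space.

**Distance codes.** Give each position j a tag b_j and a distance d_j ≥ 0. Define

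c(j,ℓ) = (b_j, d_j) if d_j < ℓ, and c(j,ℓ) = (b_j, 0) otherwise.

Property (A1) holds because c(j,ℓ−1) is determined by c(j,ℓ) and ℓ. For (A2), the suffix z determines the last tag. The last distance either equals the one in z or lies in [ℓ−t, ℓ−1], which leaves at most t+1 choices.

The parent-distance code of [19] has b_j = 0, and d_j is the distance to the nearest earlier symbol that is at most T[j]. In Baker's code, a parameter has b_j = 0 and d_j is the distance to its previous occurrence. A static symbol has b_j = T[j]+1 and d_j = 0. Undefined distances are 0. Both codes can be prepared in O(n) time, by a stack and by radix sort respectively. Hence Theorem 2 covers both.

**The order-preserving code.** Let ≺₁ order positions k by (T[k], k), and let ≺₂ order them by (−T[k], k). For a window T[s..j], let α and β be the predecessors of j among s,…,j−1 in ≺₁ and ≺₂. Express them as indices within the window, using 0 if there is no predecessor. The code is (α,β). Two windows have equal code strings exactly when they order-preserving-match [7, Lemma 4]. The complete order-preserving suffix tree is the suffix tree of this code.

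Property (A1) is immediate. For (A2), once v and z are fixed, it remains only to place the last symbol relative to the first t symbols. Their mutual order is fixed by v, so there are at most 2t+1 choices.

**Access to the code.** Our algorithm uses two operations.

- *Evaluate* c(j,ℓ).
- *Test* whether W(j,ℓ) ≈ W(j′,ℓ), given c(j,ℓ) and given that W(j−1,ℓ−1) ≈ W(j′−1,ℓ−1).

Under the hypothesis of Theorem 2, both take O(1) time.

The test also takes O(1) time for the order-preserving code. Check that the last symbol compares with the symbols at the nonzero indices α and β in the same way in both windows. This suffices because, in W(j,ℓ), every earlier symbol is at most the one at α or at least the one at β. Until Section 7, we assume that evaluation takes O(1) time as well.

### Tools

All of the following are deterministic.

**(T1)** Radix sort orders m tuples of O(1) polynomially bounded integers in O(m+√n) time.

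**(T2)** A dynamic ordered dictionary of s keys on w-bit words can use O(s) space and O(1+log s/log w) time per operation [20]. This is O(1) time when s is polylogarithmic in n. We call such a dictionary *small*.

**(T3)** Given a rooted tree on N nodes, initially partitioned into singletons, any online sequence of m operations "merge a node's set with its parent's set" and "find the top node of a node's set" takes O(N+m) time [11]. Applied to a path, this supports deletions and predecessor queries in a subset of [1..N].

**(T4)** A maximum spanning tree with word-size integer weights can be computed in linear time [9].

Throughout, h = ⌈log₂(n+1)⌉ and τ = h³. We may assume that n is large enough that τ < √n.

## 3. Reduction to three layers

A *match* (i,i′,d) records that the length-d windows starting at i and i′ are equivalent. We view it as an edge of weight d between i and i′. A set of matches is *complete at ℓ* if the starting positions of any two equivalent length-ℓ windows are connected by matches of weight at least ℓ.

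**Lemma 3.** From O(n) matches that are complete at every ℓ ≥ 1, the suffix tree without labels can be built in O(n) time.

*Proof.* Add the matches (i,n+1,0). For i ≠ i′, we now have lcp(i,i′) ≥ ℓ exactly when i and i′ are connected by edges of weight at least ℓ. A maximum spanning tree (T4) preserves this property.

Process its edges by decreasing weight, maintaining components with (T3). Each component has a tree, initially a single leaf. An edge of weight d joins two trees under a new root of depth d. Finally, contract every edge between internal nodes of equal depth. In the resulting compacted tree, the lowest common ancestor of i and i′ has depth lcp(i,i′). It is therefore the suffix tree. ∎

A *layer* (L,U) is the following task. We are given names in [1..n] for the length-L windows, equal exactly for equivalent windows. We must output O(n) matches that are complete at every ℓ with L < ℓ ≤ U.

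We solve the three layers

(0, τ), (τ, ⌈√n⌉), (⌈√n⌉, n).

The names for the first layer are all equal. Those for each later layer are the connected components of the preceding layer's matches of weight at least U. It remains to solve each layer in O(n) time and to label the edges.

## 4. The scan

Fix a layer (L,U). For 0 ≤ p < ⌈n/U⌉, *piece* p consists of the positions pU+1,…,min((p+2)U,n). Let n_p be its length, and discard the piece if n_p ≤ L. Each position lies in at most two pieces. Each window of length in (L,U] lies within some piece.

A *slot* is a pair x = (r,p) with L ≤ r ≤ n_p. Its position is pos(x) = pU+r and its *round* is r. We order slots lexicographically, so all pieces are scanned in lockstep. Write x⁻ = (r−1,p) and x⁺ = (r+1,p). Both maps preserve the order where they are defined.

A *cell* is a pair (x,ℓ) with L ≤ ℓ ≤ r. It represents the window W(pos(x),ℓ). Let f(x,ℓ) be the least slot y such that (y,ℓ) is a cell equivalent to (x,ℓ). The cell is *old* if f(x,ℓ) < x, and *new* otherwise. We identify a class with its unique new cell. One pass over the given names yields all values f(x,L).

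Let λ(x) be the largest ℓ > L for which (x,ℓ) is old, or L if there is none. Put μ(x) = f(x,λ(x)).

**Lemma 4.** Let (x,ℓ) be a cell with ℓ > L.

(a) The cell is old exactly when ℓ ≤ λ(x). Also, λ(x) ≤ λ(x⁻)+1.

(b) Let y = f(x,ℓ). Then λ(y) ≤ ℓ−1. Moreover, f(x,ℓ−1) equals μ(y) if λ(y) = ℓ−1, and equals y otherwise.

*Proof.* Suppose (z,ℓ) ≈ (x,ℓ) with z < x. Then (z,ℓ−1) ≈ (x,ℓ−1) by (A1). Also (z⁻,ℓ−1) ≈ (x⁻,ℓ−1) and z⁻ < x⁻. This gives (a).

In (b), the cell (y,ℓ) is new, so λ(y) ≤ ℓ−1. By (A1), f(x,ℓ−1) = f(y,ℓ−1). If λ(y) = ℓ−1, this is μ(y). Otherwise (y,ℓ−1) is new, so it is y. ∎

Part (b) replaces suffix links and requires no rescanning.

In round L we have λ(x) = L and μ(x) = f(x,L). For every later slot, in order, the following *step* returns (λ(x), μ(x)). It keeps a dictionary of *transitions* (v,c) → z.

```
Step(x):
  ℓ := λ(x⁻) + 1;  y := μ(x⁻)
  while ℓ > L:                       // invariant: y = f(x⁻, ℓ−1)
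      v := (y, ℓ−1);  c := c(pos(x), ℓ)
      if y⁺ exists, y⁺ < x and (y⁺,ℓ) ≈ (x,ℓ):  return (ℓ, y⁺)
      if some transition (v,c) → z is stored:    return (ℓ, z)
      store the transition (v,c) → x
      ℓ := ℓ − 1
      if ℓ > L and λ(y) = ℓ−1:  y := μ(y)
  return (L, f(x,L))
```

We call one iteration a *probe* at length ℓ. A transition stored by that probe has *length* ℓ. The check involving y⁺ is the *direct test*.

**Lemma 5.** The scan is correct and makes at most 4n probes. From λ and μ, the output of the layer can be computed in O(n) time.

*Proof.* The invariant on y follows from Lemma 4(b). Assume that all earlier steps are correct. Then each earlier step z stored transitions at exactly the lengths k with λ(z) < k ≤ λ(z⁻)+1.

Consider a probe of step x at length ℓ. Every cell (z,ℓ) equivalent to (x,ℓ) satisfies z⁻ ≥ y. So a successful direct test returns f(x,ℓ). A stored transition (v,c) → z has z < x, and (z,ℓ) is new and equivalent to (x,ℓ). So it too returns f(x,ℓ).

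Conversely, suppose z = f(x,ℓ) < x. If z⁻ = y, the direct test succeeds. Otherwise z⁻ > y, so (z⁻,ℓ−1) is old and ℓ−1 ≤ λ(z⁻). Since (z,ℓ) is new, λ(z) < ℓ. Hence step z stored (v,c) → z.

Thus a probe succeeds exactly when its cell is old, and Lemma 4(a) gives correctness.

Step x makes at most λ(x⁻)−λ(x)+2 probes. This sum telescopes within each piece, and there are at most 2n steps. So there are at most 4n probes.

To produce the output, put λ(x⁺) = L when x⁺ does not exist. For each slot x and each k with

max(L+1, λ(x⁺)) ≤ k ≤ λ(x),

output the match between the windows of (x,k) and (f(x,k),k). By Lemma 4(b), each takes O(1) time when k is processed in decreasing order. Slot x contributes at most λ(x)−λ(x⁺)+1 matches, so there are O(n) in total.

For completeness, take an old cell (x,ℓ) with ℓ > L. Extend its window to the right within its piece for as long as the cell remains old. Say this takes t extensions and reaches (x′,ℓ+t). The match for this cell was output. Its partner has a slot smaller than x′. Deleting the partner's last t symbols gives a cell equivalent to (x,ℓ) with a slot smaller than x.

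By induction on x, the start of every length-ℓ cell is connected to the start of the new cell of its class by matches of weight at least ℓ. Every window of length in (L,U] is represented by a cell, so the output is complete at those lengths. ∎

The only remaining cost is that of the transition dictionary.

## 5. The first layer

In the layer (0,τ), there are at most 2τ rounds of steps and at most 2τ lengths. Steps in one round use λ and μ only from earlier rounds. Probes at different lengths use different keys. We may therefore execute a round by decreasing length, keeping its unfinished steps in lists by current length. The results do not change as long as operations on the same key are applied in slot order.

The dictionary operations now form at most q = 4τ² batches. Partition the key space into an ordered list of intervals, and keep the keys of each interval in a small dictionary. When an interval reaches 2q keys, split it at the median in O(q) time. Splits cost O(n) in total, and there are always O(n/q+1) intervals.

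For a batch of m operations, sort them by (key, slot) and sweep the interval list. This costs O(m+√n+n/q). Summing over the q batches gives O(n).

## 6. The other two layers

Now L ≥ τ, and there are O(√n) pieces. We execute the steps one at a time.

### 6.1 Few children are needed

The *weight* of a class is the number of windows of T in it. A nonempty class is *heavy* if its weight exceeds half the weight of its parent, and *light* otherwise. Each class has at most one heavy child.

A class of length ℓ > τ is *regular* if at least one of its suffixes of lengths ℓ, ℓ−1, …, ℓ−τ+1 is heavy. These notions are used only in the analysis. Put G = τ(τ+1)^a.

**Lemma 6.** Every class has at most G regular children. At most n/h² positions are the end of a window of length greater than τ whose class is not regular.

*Proof.* Let v have length ℓ−1, and fix t < τ. For any child u of v, the length-(ℓ−t) suffix of u is a child of the length-(ℓ−t−1) suffix of v. If this suffix of u is heavy, it is therefore determined by v and t. By (A2), at most (t+2)^a children u have that suffix. Summing over t proves the first claim.

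Now fix a starting position and extend the window to the right. The weight starts at n+1, never increases, and stays positive. Each light class at least halves it. So at most h light windows start at that position, and there are at most nh in all.

A position in the second claim is the end of at least τ light windows. There are at most nh/τ = n/h² such positions. ∎

### 6.2 Records without hashing

We will attach tables to cells. A *handle* is a pointer to the record of a cell. Two cells of one piece are *adjacent* if their coordinates r and ℓ each differ by at most 1. A *move* takes a handle and returns the handle of a specified adjacent cell, creating its record if necessary.

**Lemma 7.** Starting with one handle in each of P pieces, N = O(n) moves take O(N+Ph) time and space. Every cell has at most one record.

*Proof.* Divide each piece's (r,ℓ)-plane into h×h tiles. A nonempty tile keeps its records in a small dictionary, and each record points to its tile. Keep all nonempty tiles in a balanced search tree. The first time a move crosses from one tile to a given neighbouring tile, find or create the neighbour in this tree and remember a pointer to it. The cost is O(1) per move plus O(h) per nonempty tile.

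The N_p recorded cells of piece p form a connected set, so some walk of length at most 2N_p visits them all. Any h consecutive cells on the walk meet at most four tiles. Hence there are O(N/h+P) nonempty tiles. ∎

With each slot x, store handles to (x,L), (x,λ(x)) and (μ(x),λ(x)). With each transition of length ℓ and target z, store a handle to (z,ℓ). Every other handle needed by the scan comes from one of these moves:

- (x⁻,L) to (x,L);
- (z,k) to (z⁺,k+1);
- (z,k) to (z,k−1).

So O(1) moves per slot and per probe give access to the record of v in every probe.

### 6.3 The dictionary

Put K = h²G, which is polylogarithmic in n. The record of a class v holds two small dictionaries, keyed by code:

- a *table* A(v), containing the first K transitions stored from v;
- a *cache* C(v), containing at most K stored transitions from v.

There is also one global balanced search tree B of transitions, with O(h) time per operation. Call a length a *checkpoint* if it equals L+1+ih for some integer i ≥ 0.

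A probe first makes the direct test and searches A(v) and C(v). Suppose all three fail. If A(v) is not full, it contains every transition stored from v. The probe has then failed, and we add the new transition to A(v). All this takes O(1) time.

If A(v) is full, we have a *miss*. The step becomes *hard* and is completed by the procedure below. For the rest of a hard step x, storing a transition means adding it to its table A if there is room, and writing it to the *log* of x. The log is an array indexed by length.

When a hard step x ends, insert into B every transition in its log whose length is a checkpoint or is at most λ(x)+h. This maintains the following invariant.

**(I)** A transition of length k stored by a completed step z lies in its table A or in the log of z. In the latter case, it also lies in B if k is a checkpoint or k ≤ λ(z)+h.

A *slow lookup* makes the direct test and searches A(v) and B. Its positive answers are always correct. By (I), its negative answers are correct at checkpoints.

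**Completing a hard step.** The current length is ℓ > L, and all longer cells at x are known to be new.

1. Let m be the largest checkpoint with m ≤ ℓ. Obtain f(x⁻,m−1) by fewer than h applications of Lemma 4(b). Evaluate c(pos(x),m) and make a slow lookup at length m.
2. If it fails, then (x,m) is new, and so are all longer cells at x. Store the transitions of lengths ℓ, ℓ−1, …, m, and set ℓ = m−1. If ℓ = L, return (L, f(x,L)). Otherwise go to item 1.
3. If it succeeds, it returns z = f(x,m). Insert into B all transitions in the log of z, if it has one, whose lengths lie strictly between m and m+h. Resume the loop of Step(x) at length ℓ, using slow lookups. The loop stops at length m at the latest.

At the end, the transition whose key (v,c) caused the miss has been either found or stored. Insert it into C(v), first emptying C(v) if it is full. Emptying is charged to the insertions that filled the cache.

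**Lemma 8.** The procedure returns the same result and stores the same transitions as Step(x). If Step(x) makes t probes, the procedure takes O(t+h²) time, counting each move as one unit.

*Proof.* Only the negative answers in item 3 need justification. Let m < k ≤ ℓ, so that k < m+h. Suppose the transition sought at length k was stored by an earlier step z′ and is not in its table A. Then it is in the log of z′.

- If λ(z′) ≥ m, then k ≤ λ(z′)+h. The transition is in B by (I).
- If λ(z′) < m, then (z′,m) is new. By (A1), it is equivalent to (x,m). Hence z′ = z, and the transition has just been inserted into B.

In both cases the slow lookup finds it.

Each execution of items 1 and 2 costs O(h). Each one except the first and last accounts for h probes of Step(x). Item 3 makes O(h) operations on B. Restoring (I) takes O(t/h+h) insertions into B. The total time is O(t+h²). ∎

**Lemma 9.** There are O(n/h²) hard steps.

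*Proof.* Associate each hard step x with the class of the cell (x,ℓ) at which it missed. This class has length greater than τ. Each position belongs to at most two steps. So by Lemma 6, at most 2n/h² hard steps have a class that is not regular.

Misses occur only at classes with full tables, and there are at most 4n/K of these. Each step makes at most one cache insertion, so caches are emptied at most 2n/K times in total.

Cut each cache's sequence of insertions wherever the cache is emptied. This gives at most 6n/K nonempty runs. The transitions in one run are distinct, since a transition in the cache cannot cause a miss. By Lemma 6, at most G of them lead to regular classes.

Hence at most 6nG/K = 6n/h² hard steps have a regular class. ∎

**Proof of Theorem 2.** Section 5 solves the first layer in O(n) time. Lemmas 5 and 7–9 do the same for the other two. Lemma 3 gives the tree without labels. To label an edge, take any leaf below it and evaluate one code value, or recognize #. One radix sort orders all children. All structures have total size O(n). ∎

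## 7. The order-preserving tree

We have no constant-time evaluation of arbitrary order-preserving codes. We first show that the evaluations made by the scan take O(n) time in total, and then recover the labels. The ranks of all positions in ≺₁ and ≺₂ are computed once by radix sort.

### 7.1 Sliding predecessors

Fix one of these orders and an interval I of N positions. Two pointers s ≤ j in I move only to the right, with j advancing one position at a time. A *stage* is a period during which j is fixed. A query specifies s′ with s ≤ s′ ≤ j and asks for the predecessor of j among s′,…,j−1. Its *price* is 1+s′−s.

**Lemma 10.** An online sequence of queries of total price Q can be answered in O(N+Q) time, apart from the time to sort certain subintervals of I, called *blocks*. The blocks have total length O(N+Q). Each stage requests at most one block. The request is made at the start of the stage, and the block contains [s,j]. The requests depend only on the pointer movements and query arguments.

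*Proof.* We group stages into epochs. Suppose an epoch starts with pointers s₀ and j₀, and put k = j₀−s₀+1. The epoch will last at most k stages. Request the block J = [s₀, j₀+k−1] ∩ I. From its sorted order, prepare two structures in O(k) time.

- For each j ∈ J with j ≥ j₀, record its predecessor among j₀,…,j−1. To do so, put these positions in a sorted linked list and delete them by decreasing position.
- Using ranks within J, store the positions s₀,…,j₀−1 in the predecessor structure of (T3). Delete each position when s passes it.

For a query with s′ ≤ j₀, follow predecessors of j in the second structure until reaching a position at least s′ or running out. At most s′−s positions are skipped. Return the better of this candidate and the recorded one.

At the first query with s′ > j₀, scan from j−1 down to s₀ and tabulate the answer for every possible s′. This takes O(k) time. Use the table for the rest of the stage, and then end the epoch. If no such query occurs, end the epoch after k stages.

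Beyond the query prices, an epoch costs O(k), and its block has length less than 2k. An epoch lasting k stages is charged to those stages. An epoch ended by a query satisfies

k ≤ s′−s₀ = (s−s₀)+(s′−s).

It is charged to the movement of s during the epoch and to the price of that query. The last epoch costs O(N). ∎

For each piece, use two instances of Lemma 10, one for each order. Step x is a stage with j = pos(x). While the current length is ℓ > L, put s = j−ℓ+1. The pointer s never moves left, because ℓ decreases within a step and the next step starts at length λ(x)+1.

Every evaluation is at the current length and has price 1, except those in item 1 of a hard step. Those have price at most h, which is within the time already charged in Lemma 8. So the total price in each layer is O(n).

It remains to sort the blocks, and this is why the pieces run in lockstep. The initial pointers of step x depend only on pos(x) and λ(x⁻). Thus all requests of a round are known before the round begins. Sort their positions together by (block number, rank), using (T1).

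Beyond the total block length, this costs O(√n) for each round that has a request. The first two layers have O(√n) rounds. In the third layer, every block is longer than L ≥ √n and absorbs this cost. Sorting therefore takes O(n) time.

By Lemma 3, we obtain the order-preserving suffix tree without labels in O(n) time.

### 7.2 Recovering the labels

For i+d ≤ n, let κ(i,d) = c(i+d,d+1), the code of the last symbol of T[i..i+d]. Consider an edge that leaves a node of depth d and has leaf i below it. Its label is # if i+d = n+1, and κ(i,d) otherwise.

We have κ(i,0) = (0,0). For d ≥ 1, we can compute κ(i,d) from κ(i+1,d−1) in O(1) time, because position i is the only new candidate for either predecessor.

We make two preparations.

**One sliding pass.** For i ≥ 2, let g(i) be the maximum of lcp(k,i) over k < i. This is the depth of the lowest ancestor of leaf i that has a smaller leaf below it. All values g(i) follow in O(n) time from the smallest leaf of each subtree.

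By (A1), g(i+1) ≥ g(i)−1. Thus both endpoints of [i+1, i+g(i)] are nondecreasing in i. Use Lemma 10, with queries of price 1, to compute

φ(i) = κ(i+1, g(i)−1)

for every i with g(i) ≥ 1 and i+g(i) ≤ n. All queries are known in advance, so one radix sort handles all blocks. The time is O(n).

**Ancestors.** Consider each edge e that leaves a node of depth d ≥ 1 and whose label is not #. Choose a leaf i below e. Let u_e be the highest ancestor of leaf i+1, possibly the leaf itself, with depth at least d.

We find all nodes u_e in O(n) time by (T3). Process d in decreasing order, and merge a node with its parent once the parent's depth is at least d. Then u_e is the top node of the set containing leaf i+1.

**Labelling.** Process the edges by increasing depth of their upper endpoint. Let e leave a node v of depth d ≥ 1, with i and u_e as above. It suffices to find κ(i+1,d−1). There are two cases.

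*The parent of u_e has depth d−1.* Then κ(i+1,d−1) is the label of the edge entering u_e, which is already known.

*The parent of u_e has depth less than d−1.* Choose a child of v that does not contain the smallest leaf below v, and let i′ be the smallest leaf of that child. Then g(i′) = d.

Both i and i′ lie below v, so lcp(i+1,i′+1) ≥ d−1 by (A1). This exceeds the depth of the parent of u_e, so leaf i′+1 also lies below u_e. The strings of leaves i+1 and i′+1 therefore agree on their first d symbols. The d-th symbol of the former is κ(i+1,d−1), which is not #. Hence φ(i′) is defined and equals κ(i+1,d−1).

Each edge takes O(1) time, and a final radix sort orders the children. This completes the proof of Theorem 1. ∎

## 8. Consequences

**Corollary 11.** For parameterized, order-preserving and Cartesian-tree matching, the following can be computed deterministically in O(n) time and space.

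1. The suffix array and the LCP array.
2. A structure answering lcp(i,i′) in O(1) time.
3. A longest pair of matching substrings of two strings of total length n.
4. An index that, given the code string of a length-m pattern and the pattern itself, reports its occ occurrences. The worst-case query time is O(m+occ) for order-preserving and Cartesian-tree matching, and O(m+log n+occ) for parameterized matching.

*Proof.* Item 1 is a traversal of the tree. Item 2 uses lowest common ancestors [13].

For item 3, build the tree of the concatenation XY. For each i ≤ |X|, take the depth of the lowest ancestor of leaf i that has a leaf from Y, and cap it at |X|−i+1. Maximize over i.

For item 4, descend using edge labels until the depth is at least m. Verify the pattern against one leaf below that point in O(m) time. If it matches, report all leaves below.

To choose children, use search trees weighted by leaf counts. They can be built in linear time and find an item of weight w out of a total W in O(1+log(W/w)) time [17]. These costs telescope to O(m+log n).

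For the order-preserving and Cartesian codes, a node of depth less than h has O(h²) children. Store these children in small dictionaries as well. The descent then takes O(m) time when m < h, and O(m+log n) = O(m) time otherwise. ∎

**Scope.** Our constructions are offline, and Theorem 2 requires (A2). We leave open whether every quasi-suffix collection with a constant-time character oracle admits a deterministic construction in linear time and space.
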